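\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The threshold for edge-colorings avoiding a complete graph with a prescribed pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Rothschild asked which $n$-vertex graph has the most $r$-edge-colorings with no monochromatic $K_k$. For $r\in\{2,3\}$, Alon, Balogh, Keevash and Sudakov proved that it is the Tur\'an graph once $n\ge n_0(k)$, where $n_0(k)$ is at least exponential in $k$. We find this threshold. It is $2^{k/2}k^{O(1)}$ for two colors and $3^{k/2}e^{\Theta(\sqrt k)}$ for three colors. For large $k$, our upper bounds hold when the monochromatic clique is replaced by any pattern of $K_k$ with two classes. With three colors this was open even for $n\to\infty$, and it removes the Ramsey condition from a theorem of Benevides, Hoppen and Sampaio. For every $r$ and every pattern, we show that the growth rate of the number of colorings has a transition at $n=r^{k/2+O(\sqrt k)}$. The proofs use entropy in place of regularity or containers.
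\end{abstract}

\maketitle

\section{Introduction}

By Tur\'an's theorem~\cite{turan}, the largest $K_k$-free graph on $n$ vertices is the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$. Its number of edges is denoted by $\ex(n,K_k)$. Erd\H{o}s and Rothschild~\cite{Erd} proposed a counting version of this problem, which we describe in the generality of Benevides, Hoppen and Sampaio~\cite{BHS}.

A \emph{pattern} $\hF$ of $K_k$ is a partition of its edge set. A \emph{copy} of $\hF$ is an edge-colored $K_k$ whose partition into color classes is isomorphic to $\hF$, and an edge-coloring is \emph{good} if it contains no copy of $\hF$. Let $c_{r,\hF}(G)$ count the good colorings of a graph $G$ with colors from $[r]=\{1,\dots,r\}$, and let $c_{r,\hF}(n)$ be its maximum over $n$-vertex graphs. The graphs attaining the maximum are \emph{$(r,\hF)$-extremal}. The original question concerns the monochromatic pattern, which has a single class. All colorings of $T_{k-1}(n)$ are good, so
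\begin{equation}\label{eq:trivial}
c_{r,\hF}(n)\ge r^{\ex(n,K_k)}.
\end{equation}

Yuster~\cite{Yus} proved that \eqref{eq:trivial} is an equality for monochromatic triangles, $r=2$ and $n\ge6$. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} proved equality for every monochromatic clique when $r\in\{2,3\}$ and $n\ge n_0(k)$. They also showed that it fails for $r\ge4$, where the answer has been found in a few cases~\cite{Botler,PS,PY}. Balogh~\cite{Bal} extended the result for $r=2$ to all patterns. For $r=3$, Benevides, Hoppen and Sampaio~\cite{BHS} extended it to the patterns with two classes in which some class forms a graph $J$ with Ramsey number $R(J,J)\le k$. We refer to~\cite{GPPS} for a survey of later work.

These theorems for general $k$ require $n$ to be large, and some such assumption is needed. As observed in~\cite{ABKS}, for $n$ up to about $r^{k/2}$ a random coloring of $K_n$ is usually good, so $K_n$ has more good colorings than the Tur\'an graph. The proof in~\cite{ABKS} uses the Regularity Lemma and gives a tower-type bound on $n_0(k)$. H\`an and Jim\'enez~\cite{HJ} reduced this to $\exp(O(k^4))$ with hypergraph containers. Our first result says that, with two colors, the Tur\'an graph takes over almost as soon as random colorings stop being good.

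\def\thmtwo{There are constants $C$ and $k_0$ such that the following hold for all $k\ge k_0$ and every pattern $\hF$ of $K_k$ with at most two classes.
\begin{itemize}
\item[(a)] If $n\ge k^C2^{k/2}$, then $T_{k-1}(n)$ is the only $(2,\hF)$-extremal graph on $n$ vertices.
\item[(b)] If $k<n\le 2^{k/2}/4$, then $T_{k-1}(n)$ is not $(2,\hF)$-extremal.
\end{itemize}}
\begin{theorem}\label{thm:two}\thmtwo\end{theorem}

Thus \eqref{eq:trivial} is an equality for $k_0\le k\le 2\log_2n-O(\log\log n)$, and it is strict for $2\log_2n+4\le k<n$. With three colors, there is a further range of $n$ in which the Tur\'an graph is beaten by a biased random construction.

\begin{theorem}\label{thm:three}
There are constants $C$ and $k_0$ such that the following hold for all $k\ge k_0$ and every pattern $\hF$ of $K_k$ with at most two classes.
\begin{itemize}
\item[(a)] If $n\ge 3^{k/2}e^{C\sqrt k}$, then $T_{k-1}(n)$ is the only $(3,\hF)$-extremal graph on $n$ vertices.
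\item[(b)] If $k<n\le3^{k/2}/6$, then $T_{k-1}(n)$ is not $(3,\hF)$-extremal. If $\hF$ is monochromatic, the same is true whenever $k<n\le 3^{k/2}e^{\sqrt k/5}$.
\end{itemize}
\end{theorem}

Part (a) is new even when $n\to\infty$, since it shows that the Ramsey condition of~\cite{BHS} is unnecessary for large cliques. It does not cover small $k$ or patterns with three classes. We return to the latter in Section~\ref{sec:lower}.

For general $r$ and $\hF$ the extremal graphs are not known, but the transition can still be located. For an $n$-vertex graph $G$ with at least one good coloring, define its \emph{deficiency} by
\[
\Delta(G)=1-\log_r c_{r,\hF}(G)\Big/\binom n2 .
\]
Let $\Delta(n)$ be the deficiency of an extremal graph, and let $\Delta_\infty=\lim_{n\to\infty}\Delta(n)$.

\def\thmall{For all $r\ge2$ and $\eps>0$ there are $C$ and $k_0$ such that the following hold for all $k\ge k_0$ and every pattern $\hF$ of $K_k$ with at most $r$ classes.
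\begin{itemize}
\item[(a)] If $2\le n\le r^{k/2}/(2r)$, then $\Delta(n)\le 1/\binom n2$.
\item[(b)] If $n\ge r^{k/2}e^{C\sqrt k}$, then $(1-\eps)\Delta_\infty\le\Delta(n)\le\Delta_\infty$. Moreover, $\Delta_\infty=\Theta_r(1/k)$.
\end{itemize}}
\begin{theorem}\label{thm:all}\thmall\end{theorem}

The paper has two parts. Section~\ref{sec:general} applies to all patterns. There we reveal the colors at a random set of vertices and show that a random good coloring then becomes close to a product measure on a sample of $n/k^{O(1)}$ further vertices. Conditioning of this kind, with a pigeonhole argument on entropies, was used by Kozma and Samotij~\cite{KS} for lower tails of counts of a fixed subgraph. The new point is that only an error of $k^{-O(1)}$ per edge is needed, although a single clique has probability about $r^{-k^2/2}$. This is because the product measure contains many edge-disjoint cliques, as in Bollob\'as's work on the chromatic number~\cite{Bol}. In the second part, Section~\ref{sec:exact}, we prove a Tur\'an-type inequality for patterns with two classes and deduce the exact results. Section~\ref{sec:aux} contains the preliminaries, and Section~\ref{sec:lower} contains the constructions.

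\section{Templates and capacity -- Auxiliary results}\label{sec:aux}

From now on, $r$ is fixed, $\hF$ has at most $r$ classes, $q=k-1$ and $t(n)=\ex(n,K_k)$. Recall that $t(n)\ge(1-1/q)\binom n2$. We write $c(G)$ for $c_{r,\hF}(G)$. We always assume that $k$ is large in terms of $r$ and the other fixed parameters, and asymptotic notation refers to $k\to\infty$. The function $\log$ is the natural logarithm, while entropies $H$ and Kullback--Leibler divergences are taken to base $r$. For the standard facts about them, see~\cite{CT}.

\begin{definition}
A \emph{template} $T$ is a graph with a probability vector $p_{uv}$ on $[r]$ for each edge $uv$. The \emph{deficit} of a pair is $d(uv)=1-H(p_{uv})$ if $uv$ is an edge, and $d(uv)=1$ otherwise. We call $T$ a \emph{list template} if each $p_{uv}$ is uniform on a non-empty list $L(uv)\subseteq[r]$.

A \emph{colored clique} of $T$ is a clique $K$ with a color of positive probability on each edge. For $J\subseteq K$, let $\pi(J)$ be the product of these probabilities over the edges inside $J$. We say that $K$ is \emph{$(A,B)$-likely} if
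\[
\pi(J)\ge A^{-1}B^{2-|J|}\qquad\text{for all $J\subseteq K$ with $|J|\ge2$.}
\]
The template \emph{contains} $\hF$ if one of its colored cliques is a copy of $\hF$.
\end{definition}

We shall use the identity
\begin{equation}\label{eq:binom}
\binom j2=1+\frac{(j-2)(j+1)}2 .
\end{equation}
It shows that a colored clique on at most $k$ vertices whose colors all have probability at least $p$ is $(1/p,\,p^{-(k+1)/2})$-likely.

As in~\cite{MT,MS,PSY}, we measure templates by quadratic forms. Let $M$ be a symmetric non-negative matrix with ones on the diagonal. For a vector $y\ge0$ with sum $|y|$, put
\[
f_M(y)=2|y|-y^{\top}My,\qquad \capa(M)=\max_{y\ge0}f_M(y).
\]
We call $\capa(M)$ the \emph{capacity} of $M$. For a template $T$ and $\theta>0$, let $M_\theta(T)$ have entry $\theta d(uv)$ on each edge $uv$, and entry $1$ on the non-edges and the diagonal.

\begin{lemma}\label{lem:cap}
The following hold.
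\begin{itemize}
\item[(a)] The capacity is at most the order of $M$, and $\capa(M)\ge|y|^2/y^\top My$ for all non-zero $y\ge0$.
\item[(b)] Suppose that $y$ maximizes $f_M$ among the vectors with the same support $S$. Then $M[S]$ is positive semidefinite and $f_M(y)=|y|=y^\top My$. For $v\in S$ we have $(My)_v=1$ and $y_v\le1$, and replacing $y_v$ by $0$ decreases $f_M$ by $y_v^2$.
\item[(c)] Some maximizer of $f_M$ has $M_{uv}<1$ for all distinct $u,v$ in its support. In particular, the capacity of a $0/1$ matrix is the largest order of a principal identity submatrix.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $f_M(y)\le\sum_v(2y_v-y_v^2)$, and optimize over the multiples of $y$. Part (b) follows from the first and second derivative tests. For (c), take a maximizer of minimal support. If $M_{uv}\ge1$, then $f_M$ is convex as weight is moved between $u$ and $v$, so one of them could be removed from the support.
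\end{proof}

The next lemma lets us discard very small weights. For $0<\tau\le1/2$, the \emph{$\tau$-rounding} of $y$ is the random vector $y'$ with independent coordinates defined as follows. If $y_v\ge\tau$, then $y'_v=y_v$. Otherwise $y'_v=\tau$ with probability $y_v/\tau$, and $y'_v=0$ with the remaining probability.

\begin{lemma}\label{lem:round}
If $y$ maximizes $f_M$, then its $\tau$-rounding satisfies $\E y'_v=y_v$, $\Pb(y'_v>0)\le y_v/\tau$ and
\[
\E\sum_v (y'_v)^2\le\sum_vy_v^2+2\tau\, y^\top(M-I)y .
\]
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Rounding adds at most $\tau\sum_{y_v<\tau}y_v$ to the expected sum of squares. By Lemma~\ref{lem:cap}(b), we have $y^\top(M-I)y=\sum_vy_v(1-y_v)\ge\frac12\sum_{y_v<\tau}y_v$.
\end{proof}

Finally, we need the symmetrization results of Benevides, Hoppen and Sampaio, which hold for every $n$. If $\chi$ is a good coloring of a subgraph $G_0$ of $G$ and $v\notin V(G_0)$, let $c(v,\chi)$ count the good extensions of $\chi$ to the edges between $v$ and $G_0$.

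\begin{theorem}[{\cite[Section~2]{BHS}}]\label{thm:BHS}
Let $u,v$ be non-adjacent vertices of an extremal graph $G$. Then $c(u,\chi)=c(v,\chi)$ for every good coloring $\chi$ of $G-\{u,v\}$, and replacing $v$ by a non-adjacent twin of $u$ gives an extremal graph. Every extremal graph can be turned into a complete multipartite graph by a sequence of such replacements.
\end{theorem}

\section{Results that hold for every pattern and every number of colors}\label{sec:general}

We first show that a product measure with many likely cliques almost never avoids all of them.

\begin{lemma}[Packing lemma]\label{lem:pack}
Let $A,B\ge1$ and $m\ge k$, and let $T$ be a template on $N\ge kmB$ vertices. Let $\mathcal K$ be a family of colored cliques of $T$ with between $2$ and $k$ vertices. Suppose that a proportion $\gamma$ of the $m$-sets of vertices contain an $(A,B)$-likely member of $\mathcal K$. If the edges are colored independently according to the vectors $p_{uv}$, then no member of $\mathcal K$ occurs with probability at most
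\[
\exp\left(-\frac{\gamma^2N^2}{A^2(km)^4}\right).
\]
\end{lemma}

\begin{proof}
In each of these $m$-sets $S$, fix a likely member $K_S$. Let $\kappa=N^2/(Ak^2m^2)$. Independently of everything else, mark $S$ with probability $\kappa/\bigl(\binom Nm\pi(K_S)\bigr)$. This is at most $1$, because $\kappa/\pi(K_S)\le(N/km)^{|K_S|}\le\binom Nm$. Call $S$ \emph{active} if it is marked and $K_S$ occurs. The expected number of active sets is $\gamma\kappa$.

Suppose that $S\ne S'$ and that $J=K_S\cap K_{S'}$ has $j\ge2$ vertices. Then both sets are active with probability at most $\kappa^2\binom Nm^{-2}AB^{j-2}$. A given $J$ lies in a proportion at most $(m/N)^j$ of the $m$-sets. Hence the expected number of pairs of active sets whose cliques share an edge is at most
\[
\frac{\gamma\kappa^2}2\sum_{j\ge2}\binom kj\left(\frac mN\right)^jAB^{j-2}\le\frac{\gamma\kappa^2A}2\left(\frac{km}N\right)^2\sum_{j\ge2}\frac1{j!}\le\frac{\gamma\kappa}2 .
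\]
Let $Y$ be the largest number of edge-disjoint members of $\mathcal K$ that occur. Discarding one set from each such pair shows that $\E Y\ge\gamma\kappa/2$. Recoloring an edge changes $Y$ by at most $1$, so the bounded differences inequality~\cite{McD} gives
\[
\Pb(Y=0)\le\exp\Bigl(-2(\E Y)^2\big/\tbinom N2\Bigr)\le\exp(-\gamma^2\kappa^2/N^2).\qedhere
\]
\end{proof}

The next lemma takes the place of the Regularity Lemma. It loses only a power of $k$.

\begin{lemma}[Reduction lemma]\label{lem:red}
Fix a positive integer $a$, and put $m=k^a$ and $\eta=k^{-a}$. Let $B\ge1$, and let $G$ be a graph on $n\ge k^{10a+6}B$ vertices with $c(G)\ge1$. There is a random template $T$ on $m$ vertices with the following properties, where $uv$ is a uniformly random pair of its vertices.
\begin{itemize}
\item[(a)] The pair $uv$ is a non-edge with probability $1-e(G)/\binom n2$.
\item[(b)] $\E\, d(uv)\le\Delta(G)+\eta$.
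\item[(c)] With probability at least $1-\eta$, the template has no $(k^a,B)$-likely copy of $\hF$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a uniformly random good coloring of $G$, extended to the non-edges by a fixed dummy symbol. For $0\le s\le n-2$, let $h(s)$ be the average of
\[
H\bigl(\chi(uv)\mid \text{$\chi$ on all other pairs inside $R\cup\{u,v\}$}\bigr)
\]
over all pairs $uv$ and all $s$-sets $R$ disjoint from $\{u,v\}$. The function $h$ is non-increasing, with values in $[0,1]$.

Order the vertices at random as $v_1,\dots,v_n$, and expose the pairs $v_iv_j$ with $i<j$ in lexicographic order. When we reach $v_iv_j$, all other pairs inside $\{v_1,\dots,v_i,v_j\}$ have been exposed. By the chain rule, for every $s$,
\begin{equation}\label{eq:chain}
\log_rc(G)=H(\chi)\le\sum_{i=1}^{n-1}(n-i)h(i-1)\le sn+\binom n2h(s).
\end{equation}
Put $N=\lceil kmB\rceil$ and $\ell=\lceil k^{8a+4}\log r\rceil$, so that $\ell N\le\eta n/4$. By the pigeonhole principle, there is $s\in\{0,N,\dots,(\ell-1)N\}$ with $h(s)-h(s+N)\le1/\ell$. For this $s$, inequality \eqref{eq:chain} gives $1-h(s)\le\Delta(G)+\eta$.

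Choose disjoint sets $R$ and $U$ of sizes $s$ and $N$ uniformly at random. Let $X$ be the restriction of $\chi$ to the pairs inside $U$, and let $Y$ be its restriction to the remaining pairs inside $R\cup U$. For each edge $uv$ of $G[U]$, let $p_{uv}$ be the conditional distribution of $\chi(uv)$ given $\chi$ on the other pairs inside $R\cup\{u,v\}$. These vectors are determined by $R$, $U$ and $Y$, and they make $G[U]$ into a template $T_U$. Let $T$ be the restriction of $T_U$ to a random $m$-subset of $U$. Then (a) is clear, and (b) holds because $\E\,d(uv)=1-h(s)$.

For (c), let $\nu$ be the product of the distributions $p_{uv}$, and let $D$ be the divergence from $\nu$ of the conditional distribution of $X$ given $Y$. For fixed $R$ and $U$, the expectation of $D$ is $\E[-\log_r\nu(X)]-H(X\mid Y)$. Now average over $R$ and $U$. The first term becomes $\binom N2h(s)$. The second is at least $\binom N2h(s+N-2)$, since by the chain rule $H(X\mid Y)$ is at least the sum of the entropies of the pairs inside $U$, each conditioned on all other pairs inside $R\cup U$. Therefore
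\[
\E D\le\binom N2\bigl(h(s)-h(s+N)\bigr)\le N^2/\ell .
\]
On the other hand, $X$ is always a good coloring, so $D\ge-\log_r\nu(\text{good colorings})$. Let $\gamma$ be the proportion of $m$-subsets of $U$ that contain a $(k^a,B)$-likely copy of $\hF$ in $T_U$. By Lemma~\ref{lem:pack}, we have $D\ge\gamma^2N^2/(k^{6a+4}\log r)$. Hence $\E\gamma^2\le\eta^2$, and so $\E\gamma\le\eta$.
\end{proof}

To use Lemma~\ref{lem:red}, we must pass from the existence of a copy of $\hF$ to the existence of a likely one. We do this by deleting pairs at random, with probability proportional to their deficit.

\begin{lemma}\label{lem:likely}
Fix $0<\eps\le1$ and a positive integer $a$. There is a constant $C$ with the following property. Let $0<\theta\le1$ and $1\le Q\le ak$, and suppose that
\begin{equation}\label{eq:hyp}
\capa(M_\theta(T'))\le Q\quad\text{for every list template $T'$ that does not contain $\hF$.}
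\end{equation}
If $T$ is a template on at most $k^a$ vertices and $\capa(M_{\theta+\eps}(T))\ge Q+k^{-a}$, then $T$ has a $(k^a,r^{k/2}e^{C\sqrt k})$-likely copy of $\hF$.
\end{lemma}

\begin{proof}
Write $M=M_{\theta+\eps}(T)$. We may assume that $T$ is vertex-minimal subject to $\capa(M)\ge Q+k^{-a}$. By Lemma~\ref{lem:cap}, all pairs of $T$ are edges, and a maximizer $y$ satisfies $|y|=\capa(M)\le Q+2$. Let $\Sigma=\sum_{u\ne v}y_uy_vd(uv)$, summed over ordered pairs.

Choose $\delta=\delta(r,\eps)\in(0,1/r]$ so small that the lists $L(uv)=\{i:p_{uv}(i)\ge\delta\}$ always satisfy
\[
1-\log_r|L(uv)|\le(1+\eps/3)d(uv).
\]
This is possible because the left side is either zero or at least $1-\log_r(r-1)$, while $H(p_{uv})$ exceeds $\log_r|L(uv)|$ by at most a quantity that tends to $0$ with $\delta$.

Let $y'$ be the $\tau$-rounding of $y$ with $\tau=\eps/12$. Delete each edge $uv$ independently with probability $\eps d(uv)/3$. Let $T'$ be the resulting list template on $\supp y'$, and put $M'=M_\theta(T')$. Given that $u,v\in\supp y'$, the entry $M'_{uv}$ has expectation at most $(\theta+2\eps/3)d(uv)$. By Lemma~\ref{lem:round},
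\[
\E f_{M'}(y')\ge f_M(y)+\frac\eps3\Sigma-2\tau(\theta+\eps)\Sigma\ge Q+k^{-a}.
\]
Call a $k$-set \emph{heavy} if the deficits of its pairs in $T$ add up to more than $Wk$, where $W$ is a large constant. The expected number of heavy $k$-sets that are cliques of $T'$ is at most
\[
\frac{(|y|/\tau)^k}{k!}\,e^{-\eps Wk/3}\le e^{-k}.
\]
We always have $f_{M'}(y')\le k^a$, and $k^ae^{-k}<k^{-a}$. Hence some outcome has $f_{M'}(y')>Q$ and no heavy clique. By \eqref{eq:hyp}, this $T'$ contains a copy $K$ of $\hF$. In $T$, the colors of $K$ have probability at least $\delta$, and its deficits add up to at most $Wk$.

Pinsker's inequality gives $|p_{uv}(i)-1/r|\le\sqrt{d(uv)\log r}$. So the color $i$ of an edge $uv$ of $K$ satisfies $-\log(rp_{uv}(i))\le\delta^{-1}\sqrt{d(uv)\log r}$. Let $J\subseteq K$ have $j\ge3$ vertices. By the Cauchy--Schwarz inequality and \eqref{eq:binom}, for some constant $C_1$,
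\[
\pi(J)\ge r^{-\binom j2}e^{-C_1j\sqrt k}\ge r^{-1}\bigl(r^{(k+1)/2}e^{3C_1\sqrt k}\bigr)^{2-j}.
\]
For $j=2$ we have $\pi(J)\ge\delta\ge k^{-a}$. The lemma follows.
\end{proof}

We record a simple averaging step. Suppose that a random template $T$ on $1/\eta$ vertices satisfies $\capa(M_\theta(T))\le Q+\eta$ with probability at least $1-\eta$, where $Q\ge1$. Applying Lemma~\ref{lem:cap}(a) to the all-ones vector, we see that a random pair $uv$ satisfies
\begin{equation}\label{eq:avg}
\E\,M_\theta(T)_{uv}\ge\frac{1-\eta}{Q+\eta}-\eta\ge\frac1Q-3\eta .
\end{equation}
Lemmas~\ref{lem:red} and~\ref{lem:likely}, together with \eqref{eq:avg} for $\theta+\eps$, give the following.

\begin{cor}\label{cor:main}
Let $\eps,a,\theta,Q$ be as in Lemma~\ref{lem:likely}, with \eqref{eq:hyp} satisfied, and let $\eta=k^{-a}$. There is $C=C(r,\eps,a)$ such that every graph $G$ on $n\ge r^{k/2}e^{C\sqrt k}$ vertices with $c(G)\ge1$ satisfies
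\[
z+(\theta+\eps)\bigl(\Delta(G)+\eta-z\bigr)\ge\frac1Q-3\eta,\qquad\text{where } z=1-e(G)\Big/\binom n2 .
\]
\end{cor}

We can now prove our general theorem, whose statement we recall.

\begingroup
\def\thetheorem{\ref{thm:all}}
\begin{theorem}\thmall\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
If $n\le r^{k/2}/(2r)$, then the expected number of copies of $\hF$ in a uniformly random coloring of $K_n$ is at most $r!\,n^kr^{-\binom k2}\le r!\,2^{-k}\le1/2$. Hence
\begin{equation}\label{eq:first}
c(K_n)\ge\tfrac12\,r^{\binom n2},
\end{equation}
which gives (a).

For (b), we may assume that $\eps\le1$. Apply Shearer's inequality~\cite{CGFS} to a random good coloring of $G$ and its restrictions to the graphs $G-v$. As in~\cite{ABKS}, this gives $(n-2)\log c(G)\le\sum_v\log c(G-v)$. Thus $\Delta(n)$ is non-decreasing, so $\Delta_\infty$ exists and $\Delta(n)\le\Delta_\infty$.

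Let $Q$ be the supremum of $\capa(M_1(T))$ over the list templates $T$ that do not contain $\hF$. A $q$-clique with full lists shows that $Q\ge q$. Put $\lambda=1-\log_r(r-1)$. For any such $T$ we have $M_1(T)\ge\lambda M'$ entrywise, where $M'$ is the $0/1$ matrix with the same zeros. Since $T$ has no $k$-clique with full lists, Lemma~\ref{lem:cap}(c) gives $f_{M_1(T)}(y)\le f_{M'}(\lambda y)/\lambda\le q/\lambda$. Hence $q\le Q\le q/\lambda$.

Take such a template and a maximizer $y$. Replace each vertex $v$ by an independent set of about $ny_v/|y|$ vertices, and color the edges from their lists. All these colorings are good. As $n\to\infty$, they show that $\Delta_\infty\le y^\top M_1(T)y/|y|^2=1/\capa(M_1(T))$. Therefore $\Delta_\infty\le1/Q$.

Finally, apply Corollary~\ref{cor:main} with $\theta=1$ and $a=\max\{2,\lceil1/\lambda\rceil\}$. We get $(1+\eps)(\Delta(n)+\eta)\ge1/Q-3\eta$. Since $\eta=o(1/Q)$, it follows that $\Delta(n)\ge(1-\eps)/Q$. This proves both assertions in (b).
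\end{proof}

\section{$2$-colorings and $3$-colorings avoiding patterns with two classes}\label{sec:exact}

In this section $r\in\{2,3\}$, and $\hF$ has at most two classes. We let $n_2=k^C2^{k/2}$ and $n_3=3^{k/2}e^{C\sqrt k}$, where $C$ is a large absolute constant. Theorems~\ref{thm:two}(a) and~\ref{thm:three}(a) follow from three lemmas. The first is a Tur\'an-type inequality. It says that, in a template avoiding $\hF$, shortening lists is strictly less efficient than deleting edges.

\begin{lemma}\label{lem:turan}
If a list template $T$ does not contain $\hF$, then $\capa(M_{0.98}(T))\le k-1$.
\end{lemma}

The second lemma plays the role of stability, and the third is the exact result.

\begin{lemma}\label{lem:edges}
If $G$ has $n\ge n_r$ vertices and $c(G)\ge r^{t(n)}$, then $e(G)\le t(n)+k^{-29}n^2$.
\end{lemma}

\begin{lemma}\label{lem:exact}
For $n\ge n_r$, every extremal graph on $n$ vertices is isomorphic to $T_{k-1}(n)$.
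\end{lemma}

\subsection{Proof of Lemma~\ref{lem:turan}}

Related Tur\'an problems with two colors were studied by Diwan and Mubayi~\cite{DM} and by Marchant and Thomason~\cite{MT}. Our plan is to find a subtemplate in which the incomplete lists form components of bounded size, and to fill these components with monochromatic cliques of $\hF$.

For distinct colors $i,j$, let $M^{ij}$ have entry $0$, $0.54$ or $1$ at an edge $uv$ according as $L(uv)$ contains two, one or none of $i,j$. All its other entries are $1$. The average of the matrices $M^{ij}$ is entrywise at most $M_{0.98}(T)$. This is clear for $r=2$. For $r=3$, a list of size one has average entry less than $0.7$, and a list of size two has average entry $0.36<0.98(1-\log_32)$. By symmetry, it is therefore enough to assume that $\capa(M^{12})>k-1$ and to find a copy of $\hF$.

Let $y$ be a maximizer as in Lemma~\ref{lem:cap}(c), and restrict $T$ to its support. Now every pair is an edge whose list meets $\{1,2\}$. Let $\Gamma$ be the graph of pairs whose list contains exactly one of these colors, and let $D$ be its adjacency matrix. Thus $M^{12}=I+0.54D$.

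\medskip\noindent\textbf{Step 1: bounded components.}
Put $\tau=1/200$ and $\rho=\tau^2/50$. For $w\ge0$, define
\[
\Phi(w)=f_{I+0.52D}(w)-\rho\, e(\Gamma[\supp w]).
\]
By Lemma~\ref{lem:round}, the $\tau$-rounding $y'$ of $y$ satisfies
\[
\E\,\Phi(y')\ge\capa(M^{12})+\Bigl(0.02-1.08\tau-\frac\rho{2\tau^2}\Bigr)y^\top Dy>k-1 .
\]
The function $\Phi$ is upper semicontinuous and tends to $-\infty$, so it has a maximizer $w$. Restrict $T$, $\Gamma$ and $D$ to the support of $w$. By Lemma~\ref{lem:cap}(b), the matrix $I+0.52D$ is positive semidefinite, $(I+0.52D)w$ is the all-ones vector, and $|w|\ge\Phi(w)>k-1$. Replacing $w_v$ by $0$ cannot increase $\Phi$, so
\begin{equation}\label{eq:deg}
\rho\deg_\Gamma(v)\le w_v^2\le1\qquad\text{for every }v.
\end{equation}
Moreover, $\Gamma$ has no induced path on $27$ vertices. Indeed, alternating signs along such a path would give the quadratic form the value $27-2\cdot0.52\cdot26<0$. So $\Gamma$ has bounded degrees and its components have bounded diameter. Hence each component has at most $b$ vertices, for an absolute constant $b$.

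\medskip\noindent\textbf{Step 2: room in the components.}
Suppose that $\Gamma$ has $s$ isolated vertices. Each of them has weight $1$. If $s\ge k$ we are done, so assume that $k'=k-s\ge1$. From now on, components are understood to have at least two vertices. For a component $X$, let $w_X$ be the restriction of $w$ to $X$, let $\kappa_X=|w_X|$, and put $\kappa=\sum_X\kappa_X$. Then $k'<\kappa+1$.

For $i\in\{1,2\}$, let $a_i(X)$ be the largest size of a subset of $X$ in which every list contains $i$, and put $a_i=\sum_Xa_i(X)$. Apply Lemma~\ref{lem:cap}(a) and (c) to the $0/1$ matrix whose off-diagonal ones are the pairs of $X$ missing color $i$. Adding the two inequalities, we obtain
\[
\frac1{a_1(X)}+\frac1{a_2(X)}\le\frac{w_X^\top(2I+D)w_X}{\kappa_X^2}=\frac{2\kappa_X-0.04\,w_X^\top Dw_X}{\kappa_X^2}\le\frac{2(1-\eps)}{\kappa_X},
\]
where $\eps=0.04\rho/b$. Here we used that $\kappa_X\le b$ and that $w_X^\top Dw_X\ge2\rho$, by \eqref{eq:deg}. The Cauchy--Schwarz inequality gives $\kappa^2/a_i\le\sum_X\kappa_X^2/a_i(X)$, and so
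\begin{equation}\label{eq:harm}
\frac1{a_1}+\frac1{a_2}\le\frac{2(1-\eps)}\kappa .
\end{equation}

\medskip\noindent\textbf{Step 3: the embedding.}
Fix a red-blue coloring of $K_k$ with pattern $\hF$. We may match red and blue with the colors $1$ and $2$ in either order. All pairs outside $\Gamma$ allow both colors. It therefore suffices to embed some $k'$ vertices of $K_k$ into the components, since the other $s$ vertices can go to the isolated vertices. Let $\kappa_0$ be a large absolute constant.

Suppose first that $\kappa\le\kappa_0$. As $k$ is large, Ramsey's theorem gives a monochromatic clique on $k'$ vertices. By \eqref{eq:harm}, some $a_i$ exceeds $\kappa>k'-1$. So this clique can be embedded in color $i$.

Now suppose that $\kappa>\kappa_0$, and let $h=\lceil4b/\eps\rceil$. Take any $k'$ vertices of $K_k$. By Ramsey's theorem, they split into monochromatic $h$-cliques and fewer than $4^h$ leftover vertices. Let $k_i$ be the number of vertices in the cliques of color $i$. By \eqref{eq:harm}, one of the two ways of matching the colors gives
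\[
\frac{k_1}{a_1}+\frac{k_2}{a_2}\le\frac{(1-\eps)(\kappa+1)}\kappa\le1-\frac{3\eps}4 .
\]
Label the components independently. Use label $i\in\{1,2\}$ with probability $(1+\eps/4)k_i/a_i+\eps/8$, and label $0$ with the remaining probability, which is at least $\eps/4$. Let $\ell\ge\kappa_0/b$ be the number of components. The sum of $a_i(X)$ over the components labeled $i$ has mean at least $(1+\eps/4)k_i+\eps\ell/8$ and variance at most $b^2\ell$. By Chebyshev's inequality, there is a labeling in which these sums are at least $(1+\eps/4)k_i$ for both $i$, and at least $4^h$ components have label $0$.

Place the leftover vertices in distinct components labeled $0$. Embed the $h$-cliques of color $i$ one at a time, each into its own set of components labeled $i$. Each clique uses components whose values $a_i(X)$ add up to at most $h+b\le(1+\eps/4)h$, so there are enough components. This gives a copy of $\hF$. \qed

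\subsection{Proof of Lemma~\ref{lem:edges}}

Put $a=240$, $m=k^a$, $\eta=1/m$ and $\xi=\eta^{1/8}=k^{-30}$. Let $z=1-e(G)/\binom n2$. By assumption $\Delta(G)\le1/q$, and it is enough to prove that $z\ge1/q-O(\xi)$.

For $r=3$, Lemma~\ref{lem:turan} allows us to apply Corollary~\ref{cor:main} with $\theta=0.98$, $\eps=0.01$ and $Q=q$. This gives $0.01z+0.99(1/q+\eta)\ge1/q-3\eta$, as required.

For $r=2$ we must avoid the factor $e^{C\sqrt k}$. The idea is that a bias against one color favors the other. Let $B=2^{k/2}k^{100a}$, and let $T$ be given by Lemma~\ref{lem:red}. Define
\[
\sigma(uv)=\bigl(4p_{uv}(1)p_{uv}(2)\bigr)^{1/4}
\]
on edges, and $\sigma(uv)=0$ on non-edges. The standard bound $H(p,1-p)\le2\sqrt{p(1-p)}$ gives $d\ge1-\sigma^2$. Thus a random pair satisfies
\begin{equation}\label{eq:sigma}
\E\sigma\ge\E\sigma^2\ge1-1/q-\eta .
\end{equation}

\begin{claim}\label{cl:swap}
If the average of $\sigma$ over the pairs of an $m$-vertex template is at least $1-1/q+4\xi^2$, then the template has a $(k^a,B)$-likely copy of $\hF$.
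\end{claim}

\begin{proof}
Discard the edges on which some color has probability less than $\eta$. They have $\sigma\le2\xi^2$. Keep every other edge independently with probability $\sigma(uv)$. The resulting graph has expected density at least $1-1/q+2\xi^2$. So, with probability at least $\xi^2$, its density exceeds $1-1/q+\xi^2$, and then it contains $K_k$ by Tur\'an's theorem. The probability that it has a $k$-clique with $\prod\sigma<m^{-2k}$ is at most $m^{-k}<\xi^2$. Hence there is a $k$-clique $K$ on which all probabilities are at least $\eta$ and $\prod\sigma\ge m^{-2k}$. Writing $\omega=-4\log\sigma$, we have
\begin{equation}\label{eq:omega}
\omega(uv)\le\log m\quad\text{on }K,\qquad\sum_{uv\subseteq K}\omega(uv)\le8k\log m .
\end{equation}

Let $\tilde p_{uv}(i)=\min\{p_{uv}(i),2^{-2/3}\}$, and define $\tilde\pi$ like $\pi$ using these numbers. We have $4\tilde p_{uv}(1)\tilde p_{uv}(2)\ge e^{-8\omega(uv)}$. This is clear if neither probability is truncated. Otherwise the left side is at least $2^{-2/3}e^{-\omega(uv)}$, and $e^{-7\omega(uv)}\le0.9325^7<2^{-2/3}$. Consider any coloring of $K$ with pattern $\hF$, together with the coloring obtained by exchanging the two colors. By \eqref{eq:omega}, one of them satisfies
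\[
\tilde\pi(K)\ge2^{-\binom k2}m^{-32k}.
\]
We show that this copy is likely. Let $J\subseteq K$ have $j$ vertices. If $j=2$, then $\pi(J)\ge\eta=k^{-a}$.

If $j\ge k/2+1$, then $\binom k2-\binom j2\ge3k(k-j)/4$. As every factor of $\tilde\pi$ is at most $2^{-2/3}$,
\[
\pi(J)\ge\tilde\pi(J)\ge\tilde\pi(K)\,2^{k(k-j)/2}\ge2^{-kj/2}m^{-32k}\ge B^{2-j}.
\]
The last inequality uses $j-2\ge k/3$.

Finally, let $3\le j<k/2+1$. For an edge of $K$ with probabilities $(1\pm x)/2$, where $x\ge0$, we have $1-x^2=e^{-\omega}$. Hence $x\le\sqrt\omega$ and
\[
1-x=\frac{e^{-\omega}}{1+x}\ge e^{-\omega-\sqrt\omega}\ge e^{-2\sqrt{\omega\log m}}.
\]
By \eqref{eq:omega}, the Cauchy--Schwarz inequality and \eqref{eq:binom},
\[
\pi(J)\ge2^{-\binom j2}m^{-4j\sqrt k}\ge\tfrac12\bigl(2^{k/4+1}m^{12\sqrt k}\bigr)^{2-j}\ge\tfrac12B^{2-j}.\qedhere
\]
\end{proof}

Claim~\ref{cl:swap} and Lemma~\ref{lem:red}(c) give $\E\sigma\le1-1/q+4\xi^2+\eta$. Together with \eqref{eq:sigma}, this yields $\E[\sigma(1-\sigma)]\le6\xi^2$. Call an edge \emph{balanced} if $\sigma\ge1-\xi$, \emph{pure} if $\sigma\le\xi$, and \emph{mixed} otherwise. Then a random pair is mixed with probability at most $12\xi$.

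Form a list template $T^*$ from $T$ by deleting the mixed edges, giving both colors to each balanced edge, and giving each pure edge one color of probability at least $1/2$. Every color in these lists has probability at least $1/2-\sqrt\xi\ge(1-1/k)/2$ in $T$. By the observation after \eqref{eq:binom}, any copy of $\hF$ in $T^*$ is $(k^a,B)$-likely in $T$. So, with probability at least $1-\eta$, there is no such copy. Lemma~\ref{lem:turan} and \eqref{eq:avg} now give
\[
z+12\xi+0.98\,\Pb(\text{pure})\ge1/q-3\eta .
\]
On the other hand, $z+(1-\xi)\Pb(\text{pure})\le\E(1-\sigma)\le1/q+\eta$ by \eqref{eq:sigma}. Subtracting, we find that $\Pb(\text{pure})=O(\xi)$, and hence $z\ge1/q-O(\xi)$. \qed

\subsection{Proof of Lemma~\ref{lem:exact}}

The analysis of the colors at a single vertex is adapted from~\cite{ABKS,BHS}, with Lemma~\ref{lem:pack} in place of their embedding lemma.

Assume first that the extremal graph $G$ is complete multipartite. By \eqref{eq:trivial} and Lemma~\ref{lem:edges}, we have $t(n)\le e(G)\le t(n)+k^{-29}n^2$. Give every edge the uniform distribution on $[r]$. Then all colored cliques on at most $k$ vertices are $(r,r^{(k+1)/2})$-likely. Let $\mathcal K$ be a family of such cliques, and suppose that at least half of the $k^6$-sets of vertices contain a member. By Lemma~\ref{lem:pack}, the proportion of colorings of $G$ that avoid $\mathcal K$ is at most
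\begin{equation}\label{eq:avoid}
\exp\left(-\frac{n^2}{36k^{28}}\right)\le\frac{r^{t(n)-e(G)}}{4n}.
\end{equation}

Let $V_1,\dots,V_q$ be the $q$ largest classes of $G$. Let $V'$ be their union, $n'=|V'|$ and $Z=V(G)\setminus V'$. We claim that $|Z|<n/k^4$. Otherwise, expose a random $k^6$-set in $k$ batches of $k^5$ vertices. As long as at most $q$ classes have been met, at least $|Z|$ vertices lie outside them, so the next batch meets a new class with probability at least $1-e^{-k}$. Thus at least half of the $k^6$-sets contain $K_k$. Applying \eqref{eq:avoid} to the family of all copies of $\hF$, we get $c(G)<r^{t(n)}$, a contradiction.

Since $e(G)\ge(1-1/q)\binom n2$, we have $\sum_i|V_i|^2\le n^2/q+n$. Hence $\sum_i(|V_i|-n/q)^2\le2n|Z|/q+n$, and so $|V_i|=(1+o(1))n/q$ for every $i$.

Suppose that $Z\ne\emptyset$. Each $v\in Z$ is adjacent to all of $V'$. Given a coloring of the star between $v$ and $V'$, let $L_i$ be the non-empty set of colors that appear on at least $n/k^3$ edges from $v$ to $V_i$. Call the colored star \emph{rich} if there is a copy of $\hF$ on abstract vertices $x_0,\dots,x_q$ in which the color of $x_0x_i$ belongs to $L_i$ for all $i$. Otherwise call it \emph{poor}.

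Fix $v\in Z$ and a rich star at $v$. Let $W_i\subseteq V_i$ consist of the vertices joined to $v$ in the color of $x_0x_i$. A good coloring with this star has no clique with one vertex in each $W_i$ that is colored like $x_1,\dots,x_q$. This condition involves only edges inside $V'$, and at least half of the $k^6$-sets meet every $W_i$. We apply \eqref{eq:avoid} and sum over the stars and over $v$. It follows that at most $r^{t(n)}/4$ good colorings have a rich star.

Next we show that every poor star satisfies
\begin{equation}\label{eq:poor}
\prod_{i=1}^q\frac{|L_i|}r\le\frac8{9r}.
\end{equation}
Suppose not. If $r=2$, then at most one $L_i$ differs from $[r]$. If $r=3$, then either at most one differs from $[r]$, or exactly two do and both have size two. In all cases, some color lies in every $L_i$, and at most two of these sets are proper subsets of $[r]$. Any vertex of $\hF$ has two edges in the same class. Giving that class the common color, and assigning these edges to the exceptional indices, shows that the star is rich.

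To specify a poor star, we choose the sets $L_i$, and then the positions and colors of the at most $3n/k^2$ edges whose color is not in the corresponding $L_i$. This can be done in $e^{o(n/k)}$ ways. By \eqref{eq:poor}, and since $\log(9/8)>1/10$, the number of poor stars at $v$ is at most
\[
e^{o(n/k)}\prod_i|L_i|^{|V_i|}\le e^{o(n/k)}\,r^{n'}\left(\frac8{9r}\right)^{\min_i|V_i|}\le r^{n'(1-1/q)}e^{-n/(10q)},
\]
where the product is maximized over the sets $L_i$ satisfying \eqref{eq:poor}. Adding $Z$ to a smallest class of $T_q(n')$ shows that $t(n)\ge t(n')+|Z|n'(1-1/q)$. Therefore the number of colorings in which all stars from $Z$ are poor is at most
\[
r^{t(n')+\binom{|Z|}2}\Bigl(r^{n'(1-1/q)}e^{-n/(10q)}\Bigr)^{|Z|}\le r^{t(n)}\Bigl(r^{|Z|}e^{-n/(10q)}\Bigr)^{|Z|}\le\frac{r^{t(n)}}4 .
\]
Altogether $c(G)\le r^{t(n)}/2$, contradicting \eqref{eq:trivial}. So $Z=\emptyset$. Now $G$ is $q$-partite with at least $t(n)$ edges, and hence $G\cong T_q(n)$.

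It remains to consider arbitrary extremal graphs. By Theorem~\ref{thm:BHS}, it is enough to show that if $G$ is extremal, and replacing $v$ by a twin of a non-neighbor $u$ produces $T_q(n)$, then $G\cong T_q(n)$. Here $G_0=G-\{u,v\}$ is complete $q$-partite and $G-v$ is $K_k$-free. Thus every coloring $\chi$ of $G_0$ is good, and
\[
c(v,\chi)=c(u,\chi)=r^{\deg(u)}.
\]
There are more than $k$ non-isomorphic patterns of $K_q$ with two classes, so one of them is not obtained from $\hF$ by deleting a vertex. Color the pairs of classes of $G_0$ according to that pattern. For this coloring $\chi$ we have $c(v,\chi)=r^{\deg(v)}$, so $\deg(v)=\deg(u)$. Consequently every coloring of $G-u$ is good, which means that $G-u$ is $K_k$-free. Hence $G$ is $K_k$-free and has $t(n)$ edges, and Tur\'an's theorem gives $G\cong T_q(n)$. \qed

\section{Graphs with more colorings than the Tur\'an graph}\label{sec:lower}

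We now prove the lower bounds on the thresholds.

\begin{proof}[Proof of Theorems~\ref{thm:two}(b) and~\ref{thm:three}(b)]
For $n>k$ we have $\binom n2\ge t(n)+2$. So \eqref{eq:first} gives $c(K_n)>r^{t(n)}$ whenever $k<n\le r^{k/2}/(2r)$. It remains to treat the monochromatic pattern with $r=3$ and $3^{k/2}/6<n\le3^{k/2}e^{\sqrt k/5}$.

Let $G=T_{q^2}(n)$, with classes indexed by $[q]^2$. Put $\beta=1/(2\sqrt k)$ and $g=(1-\beta)/3$. Color the edges independently, making each edge green with probability $g$. An edge that is not green is blue if its two classes have the same first coordinate, and red if they have the same second coordinate. In the remaining case it is red or blue with equal probability. Call this random coloring $\chi$.

The red graph and the blue graph are both $q$-partite. The expected number of green copies of $K_k$ is at most $(ng^{(k-1)/2})^k\le2^{-k}$. Conditioning on whether $\chi$ is good, we obtain
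\[
\log_3c(G)\ge H(\chi)-1-2^{-k}\binom n2 .
\]
We estimate $H(\chi)$ through the deficits. The non-edges form a proportion $O(q^{-2})$ of the pairs. The edges with two possible colors form a proportion $(2+o(1))/q$, and each has deficit $(\frac23\log2+o(1))/\log3$. Every other edge has deficit at most $\beta^2/(2\log3)$, by the chi-squared bound on the divergence from the uniform distribution. Therefore
\[
\Delta(G)\le\frac{\frac43\log2+\frac18+o(1)}{q\log3}<\frac{0.96}q .
\]
The Tur\'an graph $T_q(n)$ has deficiency $(1-o(1))/q$, so it is not extremal.
\end{proof}

The restriction to two classes in Theorem~\ref{thm:three}(a) cannot be dropped for all $k$. The rainbow triangle is a known exception~\cite{Bal,BL}, and there are others. For $k=3\ell$, the graph $K_k$ has three edge-disjoint copies of $K_{\ell+1}$, any two sharing one vertex. Let $\hF$ be a pattern with three classes, each containing one of these cliques. Split $K_n$ into $\ell$ equal parts, and allow the third color only between different parts. All such colorings are good, so $\Delta_\infty\le(1-\log_32)/\ell$. This is less than $1/(k-1)$ exactly when $k\in\{3,6,9\}$. We expect exceptions to occur only for small $k$, but we have not been able to prove this.

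\begin{conjecture}
For all sufficiently large $k$, Theorem~\ref{thm:three}(a) also holds for every pattern of $K_k$ with three classes.
\end{conjecture}

The proofs of Lemmas~\ref{lem:edges} and~\ref{lem:exact} for $r=3$ use the number of classes only through Lemma~\ref{lem:turan}. The conjecture would therefore follow from an extension of that lemma to three classes, with any constant smaller than $1$ in place of $0.98$.

\end{document}
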